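# Fast and slow rates in comparative learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** In comparative learning, the labels come from a source class and a classifier has to do as well as the best rule of a benchmark class. The known lower and upper bounds on the sample complexity are of order $1/\epsilon$ and $1/\epsilon^2$. We show that, for every pair of classes whose mutual VC dimension is finite and at least two, one of these orders is exact, and that a single combinatorial parameter decides which. The classes may be partial and may both have infinite VC dimension. We also find the worst-case dependence on this parameter for large samples, and we show that it governs fast rates under the margin assumption.

## 1. Introduction

Let $(X,Y)$ be a random pair with law $\pi$ on $\mathcal X\times\{-1,1\}$, and let $Z_i=(X_i,Y_i)$, $i=1,\ldots,n$, be independent copies of it. A **partial rule** is a measurable function $f:\mathcal X\to\{-1,0,1\}$, where $0$ means "undefined". It is **total** if it never vanishes. Its **risk** is
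$$R(f)=\mathbb P(f(X)\ne Y),$$
so an undefined prediction counts as an error. A **classifier** $\hat f_n$ is a total rule computed from the sample. A class of partial rules **shatters** a finite set $T$ if every function from $T$ to $\{-1,1\}$ is the restriction of one of its members.

In **comparative learning**, introduced by Hu and Peale [11], we are given two nonempty classes of partial rules, a **source class** $\mathcal S$ and a **benchmark class** $\mathcal B$. The first describes what is known about the labels.

**(SA) Source assumption.** *There is $s\in\mathcal S$ such that $Y=s(X)$ almost surely.*

The second fixes the target $R_{\mathcal B}=\inf_{b\in\mathcal B}R(b)$. The **sample complexity** $n(\epsilon,\delta)$ is the least $n$ for which some classifier satisfies
$$\mathbb P\big[R(\hat f_n)\le R_{\mathcal B}+\epsilon\big]\ge1-\delta$$
under every $\pi$ obeying (SA). The case $\mathcal S=\mathcal B$ is realizable PAC learning. When $\mathcal S$ contains all rules, we obtain agnostic learning with deterministic labels.

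The **mutual VC dimension** $d$ is the supremum of the sizes of the sets shattered by both classes. For $d\ge2$ and $\epsilon,\delta<1/4$, it is known that, with absolute constants,
$$c\,\frac{d+\log(1/\delta)}{\epsilon}\le n(\epsilon,\delta)\le C\,\frac{d+\log(1/\delta)}{\epsilon^2}.\tag{1}$$
The lower bound is due to Hu and Peale [11]. They obtained the upper bound, with an extra factor $\log^2(d/\epsilon)$, by a reduction to agnostic learning of a partial class of VC dimension $d$. Zou [21] proved that $C(d+\log(1/\delta))/\epsilon^2$ observations suffice for the latter problem, which removes this factor.

Inequality (1) leaves open the dependence on $\epsilon$ for a given pair of classes. The answer is known at two extremes. If $\mathcal S$ has finite VC dimension, one can learn $s$ itself and the order is $1/\epsilon$. If $\mathcal S$ contains all rules, Ben-David and Urner [6] showed that the answer depends on whether the Hamming diameter $D$ of $\mathcal B$ is finite. For that source class, Bousquet and Zhivotovskiy [7] allowed bounded noise, and Ben-David *et al.* [5] found the worst-case order $D^{1/3}d^{2/3}/\epsilon$ up to logarithms. For general pairs, Ashkezari and Urner [3] refined the bounds of [11] under additional conditions, for both proper and improper procedures. To our knowledge, no necessary and sufficient condition for the order $1/\epsilon$ was available, and intermediate orders had not been excluded.

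We settle both points. Let $K$ be the largest size of a set which is shattered by $\mathcal S$ and on which two benchmarks take opposite signs everywhere. If $K<\infty$, then $n(\epsilon,\delta)\le C(K+\log(2/\delta))/\epsilon$. If $K=\infty$, then the order $\log(1/\delta)/\epsilon^2$ cannot be improved. The upper bound is the main result. Uniform convergence may fail for both classes, and two benchmarks may disagree on a set without atoms, where the memorization methods of [5–7] give nothing.

Section 2 describes the parameter $K$ and our procedure. The oracle inequalities and lower bounds under (SA) are in Section 3, and noisy labels are treated in Section 4. All proofs are collected in Section 5.

## 2. Definitions and procedures

We write $[m]=\{1,\ldots,m\}$, and $C$ denotes absolute constants. As usual, functions of the data are assumed to be measurable, which is automatic when $\mathcal X$ is countable.

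### 2.1. The shattered diameter

**Definition 1.** The **shattered diameter** $K$ of $(\mathcal S,\mathcal B)$ is the supremum of $|T|$ over the finite sets $T$ shattered by $\mathcal S$ for which there are $b,b'\in\mathcal B$ with $b(x)b'(x)=-1$ for all $x\in T$.

We have $d\le K\le\min(\mathrm{VC}(\mathcal S),D)$, and $K$ can be finite when the right-hand side is not. In the plane, let $\mathcal S$ consist of the total rules whose positive set is convex, and $\mathcal B$ of those whose positive set lies in a line. Both classes have infinite VC dimension. A set shattered by $\mathcal S$ contains no three collinear points, so $d=2$ and $K\le4$. If the two classes are exchanged, then $d=2$ and $K=\infty$.

### 2.2. Loss functions and leave-one-out rules

For $p\in[-1,1]$ and $y\in\{-1,1\}$, put $\ell(p,y)=(1-py)/2$. This is half the hinge loss. As in Lecué [12], we use the fact that it is affine on $[-1,1]$ to handle convex combinations of predictions. For $\gamma\ge0$ and $b\in\{-1,0,1\}$, define the **offset regret**
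$$\varphi_\gamma(p,y,b)=(1+\gamma)\,\ell(p,y)\,\mathbf 1_{b=y}-\big(1-\ell(p,y)\big)\mathbf 1_{b\ne y}.$$
For $\gamma=0$, this is the ordinary regret $\ell(p,y)-\mathbf 1_{b\ne y}$. For $\gamma>0$, errors which the benchmark avoids carry an extra charge. For vectors, we set $\Phi_\gamma(p,y,b)=\sum_i\varphi_\gamma(p_i,y_i,b_i)$.

The excess risk $R(\hat f_n)-R_{\mathcal B}$ can be negative, so a bound on its expectation need not give a bound of the same order in probability (cf. Audibert [4]). The extra charge will absorb the random fluctuations.

For $\mathbf x\in\mathcal X^m$, let $\mathcal B_{\mathbf x}$ be the set of vectors $(b(x_i))_{i\le m}$, $b\in\mathcal B$. Let $\mathcal S_{\mathbf x}$ be the set of vectors $(s(x_i))_{i\le m}$, $s\in\mathcal S$, which have no zero entry. A **leave-one-out rule** for $\mathbf x$ is a map $p:\mathcal S_{\mathbf x}\to[-1,1]^m$ such that each $p_i(y)$ is a function of $(y_j)_{j\ne i}$. When $\mathcal S_{\mathbf x}\neq\emptyset$, set
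$$\Gamma_\gamma(\mathbf x)=\min_p\ \max_{y\in\mathcal S_{\mathbf x},\,b\in\mathcal B_{\mathbf x}}\Phi_\gamma(p(y),y,b).\tag{2}$$
This is a finite linear program. We fix a minimizer for each pair $(\mathcal S_{\mathbf x},\mathcal B_{\mathbf x})$.

### 2.3. The aggregation procedure

Let $0<\gamma\le1$, $n\ge3$ and $m=\lfloor n/3\rfloor$. Given $Z_1,\ldots,Z_t$ and a point $x$, arrange $X_1,\ldots,X_t,x$ in some order and use the minimizer of (2) to predict the label of $x$. Predict $0$ if no completion of the observed labels is compatible with $\mathcal S$. Let $g_t(x)$ be the average of these predictions over the $(t+1)!$ orders. Put
$$\bar g=\frac1m\sum_{t=m}^{2m-1}g_t,\qquad f_\tau=2\cdot\mathbf 1_{\bar g>\tau}-1\quad(-1\le\tau\le1).$$
The **offset aggregate** is $\tilde f_n^{(\gamma)}=f_{\hat\tau}$, where $\hat\tau$ minimizes
$$\frac1m\sum_{i=2m+1}^{3m}\Big(\mathbf 1_{f_\tau(X_i)\ne Y_i}+\frac\gamma{10}\mathbf 1_{f_\tau(X_i)\ne f_0(X_i)}\Big).\tag{3}$$

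Averaging leave-one-out predictors over $t$ is due to Aden-Ali *et al.* [1], and Mathiasen *et al.* [16] followed it by a thresholding step. Their bound contains a term of order $n^{-1/2}$ when the benchmark risk is bounded away from zero. The offset in (2) and the penalty in (3) remove that term here. We make no claim of computational efficiency.

## 3. Optimal rates under the source assumption

The first proposition is the combinatorial core of the paper. The second turns it into a deviation bound.

**Proposition 1.** *Assume that $K<\infty$, and let $\mathbf x\in\mathcal X^m$ with $\mathcal S_{\mathbf x}\ne\emptyset$.*

(i) *We have $\Gamma_1(\mathbf x)\le48K$.*

(ii) *If $0<\gamma\le1/8$, $m\le n$ and $1\le d\le n$, then $\Gamma_\gamma(\mathbf x)\le480\gamma K+2\gamma^{-1}d\log(en/d)$.*

**Proposition 2.** *Let $0<\gamma\le1$, $n\ge3$ and $\Gamma\ge0$. Assume that $\Gamma_\gamma(\mathbf x)\le\Gamma$ for all $\mathbf x$ of length at most $n$ with $\mathcal S_{\mathbf x}\ne\emptyset$, and that $\pi$ satisfies* (SA). *For every $b\in\mathcal B$ and $L>0$, with probability at least $1-20e^{-L}$,*
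$$R\big(\tilde f_n^{(\gamma)}\big)\le R(b)+\frac{\Gamma+360L/\gamma}{\lfloor n/3\rfloor}.$$

**Theorem 1 (Oracle inequality).** *Assume that $K<\infty$ and that $\pi$ satisfies* (SA). *For all $n\ge3$ and $0<\delta<1$, with probability at least $1-\delta$,*
$$R\big(\tilde f_n^{(1)}\big)\le R_{\mathcal B}+C\,\frac{K+\log(2/\delta)}n.\tag{4}$$
*If moreover $1\le d\le n$, there is $\gamma$, depending only on $K,d,n,\delta$, such that with probability at least $1-\delta$,*
$$R\big(\tilde f_n^{(\gamma)}\big)\le R_{\mathcal B}+\frac Cn\left(\sqrt{K\Big(d\log\frac{en}d+\log\frac2\delta\Big)}+\log\frac2\delta\right).\tag{5}$$

The next result adapts the lower bound of Ben-David and Urner [6] to a set shattered by the source class.

**Theorem 2 (Lower bound).** *Let $0<\epsilon\le1/16$ and assume that $K\ge\max(n/\epsilon,2/\epsilon^2)$, possibly with $K=\infty$. For every classifier $\hat f_n$, there is $\pi$ satisfying* (SA) *such that*
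$$\mathbb P\big[R(\hat f_n)>R_{\mathcal B}+\epsilon\big]\ge\tfrac18\exp(-192n\epsilon^2).$$

**Corollary 1.** *Let $(\mathcal S,\mathcal B)$ be any pair with $d\ge2$. Uniformly over $0<\epsilon,\delta\le1/16$, exactly one of the following holds.*

1. *$K<\infty$, and $n(\epsilon,\delta)\asymp\epsilon^{-1}\log(1/\delta)$, with constants depending only on $K$.*
2. *$d<K=\infty$, and $n(\epsilon,\delta)\asymp\epsilon^{-2}\log(1/\delta)$, with constants depending only on $d$.*
3. *$d=\infty$, and $n(\epsilon,\delta)=\infty$.*

Thus no such pair has sample complexity of order $\epsilon^{-3/2}$, or even $\epsilon^{-1}\log(1/\epsilon)$. Hu and Peale [11] observed that learnability is symmetric in the two classes. The rate is not: in the planar example of Section 2.1, exchanging the classes turns $1/\epsilon$ into $1/\epsilon^2$.

We now turn to the dependence on $K$ and $d$.

**Theorem 3 (Lower bound).** *Let $d\ge1$ and $t\ge\max(4,\log_2d)$ be integers, and put $K=24dt$. There is a pair of total classes, with mutual VC dimension $d=\mathrm{VC}(\mathcal B)$ and shattered diameter $K$, with the following property. For every $n\ge11K$ and every classifier $\hat f_n$, there is $\pi$ satisfying* (SA) *such that*
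$$\mathbb P\left[R(\hat f_n)\ge R_{\mathcal B}+\frac{\min\big\{K,\sqrt{dK\log(n/K)}\big\}}{1000\,n}\right]\ge\frac14.$$

For these values of $(d,K)$, for $n\ge K^2/d$ and for a fixed $\delta<1/4$, Theorems 1 and 3 show that the worst-case rate is, up to constants,
$$\frac1n\min\Big\{K,\sqrt{dK\log(n/d)}\Big\}.$$
In particular, the factor $K$ in (4) cannot be reduced, even when $\mathrm{VC}(\mathcal B)=1$. The cube-root dependence on the diameter found in [5] for the unrestricted source class therefore does not extend to general sources. For an individual pair, Corollary 1 gives the exact order in $\epsilon$ and $\delta$, but we do not determine the constant.

## 4. Fast rates under the margin assumption

Let $\eta(x)=\mathbb P(Y=1\mid X=x)$. We now require only that the source class contain a Bayes rule.

**(BA) Bayes rule assumption.** *There is $s\in\mathcal S$ such that $s(X)\ne0$ and $s(X)(2\eta(X)-1)\ge0$ almost surely.*

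**Theorem 4 (Oracle inequality).** *Assume that the members of $\mathcal B$ are total and that $K<\infty$. For all $0<h\le1$ and $n\ge2$, there is a classifier $\hat f_n$ such that, for every $\pi$ satisfying* (BA) *and every $0<\delta<1$, with probability at least $1-\delta$,*
$$R(\hat f_n)\le R_{\mathcal B}+h\,\mathbb P\big(|2\eta(X)-1|<h\big)+C\,\frac{K\log^2n+\log(2/\delta)}{nh}.$$

Write $\psi_n=(K\log^2n+\log(2/\delta))/n$. Under the bounded noise condition $|2\eta-1|\ge h$ of Massart and Nédélec [15], the residual is $C\psi_n/h$. Under the margin assumption of Tsybakov [18],
$$\mathbb P\big(|2\eta(X)-1|<h\big)\le c_0h^\alpha\qquad\forall\,0<h\le1,$$
with $\alpha>0$ and $c_0\ge1$, the choice $h=\min(1,\psi_n^{1/(2+\alpha)})$ gives a residual of order $\psi_n^{(1+\alpha)/(2+\alpha)}$. Up to logarithms, these are the rates of a well-specified model, although $R_{\mathcal B}$ may be far from the Bayes risk.

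The condition $K<\infty$ is necessary for any rate faster than $n^{-1/2}$, because the distributions in Theorem 2 are noiseless. The exponent of $n$ is optimal when $d\ge2$, by the usual two-point argument [19]. Indeed, on a pair $\{x_1,x_2\}$ shattered by both classes, take $\eta(x_1)=1$, $\eta(x_2)=(1\pm h)/2$ and $\mathbb P(X=x_2)=h^\alpha$, with $h=\frac12n^{-1/(2+\alpha)}$. We do not claim that the factor $\log^2n$ is optimal.

## 5. Proofs

Lemmas 1–5 are stated and proved at the end of this section. Given a family $V$ of subsets of a finite set, we say that a set $A$ is **$k$-thin** if $V$ shatters no subset of $A$ with more than $k$ elements. Subsets of $k$-thin sets are $k$-thin.

**Proof of Proposition 1.** (i) The leave-one-out rules form a compact convex set, and $\Phi_1$ is affine in $p$. By the minimax theorem, it suffices to find, for each probability measure $\mu$ on $\mathcal S_{\mathbf x}\times\mathcal B_{\mathbf x}$, a rule with $\mathbb E_\mu\Phi_1(p(y),y,b)\le48K$.

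Let $I_0=\{i:\mu(b_i\ne0)>1/3\}$. For $i\notin I_0$, take $p_i=0$ (a similar treatment of undefined coordinates appears in [21]). Then
$$\mathbb E_\mu\varphi_1(0,y_i,b_i)=\mu(b_i=y_i)-\tfrac12\mu(b_i\ne y_i)\le0.$$
For $i\in I_0$, choose a sign $c_i$ with $\mu(b_i=c_i)>1/6$. Put
$$v(y)=\{i\in I_0:y_i\ne c_i\},\qquad V=\{v(y):y\in\mathcal S_{\mathbf x}\}.$$

For every $b\in\mathcal B_{\mathbf x}$, the set $\{i\in I_0:b_i=-c_i\}$ is $6K$-thin. Indeed, let $T$ be a subset of it shattered by $V$. The points $x_i$, $i\in T$, are then distinct and shattered by $\mathcal S$. By Definition 1, $|\{i\in T:b'_i=c_i\}|\le K$ for every $b'\in\mathcal B_{\mathbf x}$. Averaging over $b'$ under $\mu$ gives $|T|/6\le K$.

Let $(\zeta_i)$ be given by Lemma 2 with $k=6K$, and set $p_i(y)=c_i(1-2\zeta_i(v(y)))$ for $i\in I_0$. This defines a leave-one-out rule. Fix $(y,b)$ and write $v=v(y)$. The set $A=\{i\in v:b_i=y_i\}$ is $6K$-thin. The loss $\ell(p_i,y_i)$ equals $1-\zeta_i$ on $v$ and $\zeta_i$ on $I_0\setminus v$. Hence
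$$\sum_{i\in I_0}\varphi_1(p_i,y_i,b_i)\le2\sum_{i\in A}(1-\zeta_i)+2\sum_{i\in I_0\setminus v}\zeta_i-\sum_{i\in v\setminus A}\zeta_i\le48K.$$

(ii) Put $\Lambda=d\log(en/d)$. For $J\subseteq[m]$, let $p^J$ be a rule given by (i) for $(x_j)_{j\in J}$. Given $y$, draw a uniform random subset $I$ of $[m]$. Then draw independent signs $c_i$, $i\notin I$, with means $p_i^{I\cup\{i\}}(y)$. Given $I$, their law depends only on $(y_j)_{j\in I}$.

Let $r$ be the rule of Lemma 3 for $(x_i)_{i\notin I}$ and the vector $c$. Then $p_i(y)=\mathbb E[r_i(y)\mid i\notin I]$ does not depend on $y_i$. Since the offset regret is affine, Lemma 3 gives
$$\begin{aligned}
\tfrac12\Phi_\gamma(p(y),y,b)&=\mathbb E\sum_{i\notin I}\varphi_\gamma(r_i,y_i,b_i)
\le5\gamma\,\mathbb E\sum_{i\notin I}\varphi_1\big(p_i^{I\cup\{i\}},y_i,b_i\big)+\frac\Lambda\gamma\\
&=5\gamma\,\mathbb E\sum_{i\in I}\varphi_1\big(p_i^{I},y_i,b_i\big)+\frac\Lambda\gamma\le240\gamma K+\frac\Lambda\gamma.\qquad\square
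\end{aligned}$$

**Proof of Proposition 2.** We first study $\bar g$, using a forward and a reverse filtration as in [1]. For $m<t\le2m$, put
$$u_t=\ell(g_{t-1}(X_t),Y_t)\mathbf 1_{b(X_t)=Y_t},\qquad w_t=\big(1-\ell(g_{t-1}(X_t),Y_t)\big)\mathbf 1_{b(X_t)\ne Y_t}.$$
With integrals taken over $(x,y)$, let
$$U=\int\ell(\bar g(x),y)\mathbf 1_{b(x)=y}\,d\pi,\qquad W=\int\big(1-\ell(\bar g(x),y)\big)\mathbf 1_{b(x)\ne y}\,d\pi.$$
The conditional means of $u_t$ and $w_t$ given $Z_1,\ldots,Z_{t-1}$ sum over $t$ to $mU$ and $mW$, respectively.

Let $\mathcal G_t$ be the $\sigma$-field of the events which depend on $Z_1,\ldots,Z_{2m}$ and are invariant under permutations of the first $t$ observations. These $\sigma$-fields decrease with $t$, and $u_t,w_t$ are $\mathcal G_{t-1}$-measurable. Let $\tilde u_t,\tilde w_t$ be their conditional means given $\mathcal G_t$. These are averages over the choice of the omitted observation among the first $t$. Under (SA), the label vector belongs to $\mathcal S_{(X_1,\ldots,X_t)}$ almost surely. Averaging (2) over all orders therefore gives
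$$(1+\gamma)\tilde u_t-\tilde w_t\le\Gamma/t\le\Gamma/m.$$

Apply Lemma 4 with $\lambda=\gamma/16$ to both sequences in both filtrations. With probability at least $1-4e^{-L}$,
$$mU\le e^{2\lambda}\Big(\sum_t\tilde u_t+\frac{2L}\lambda\Big),\qquad\sum_t\tilde w_t\le e^{2\lambda}\Big(mW+\frac{2L}\lambda\Big).$$
It follows that $(1+\gamma)e^{-4\lambda}mU\le mW+\Gamma+6L/\lambda$. Since $(1+\gamma)e^{-\gamma/4}\ge1+\gamma/2$, we obtain
$$(1+\gamma/2)U-W\le r,\qquad\text{where }r=\frac{\Gamma+96L/\gamma}m.$$
Multiplying by $4/(4+\gamma)$ gives $U-W+\frac\gamma{4+\gamma}(U+W)\le r$. Moreover,
$$U-W=\int\ell(\bar g,y)\,d\pi-R(b),\qquad U+W\ge\int\frac{1-|\bar g|}2\,d\pi.$$
If $\tau$ is uniform on $[-1,1]$, the means of $R(f_\tau)$ and $\pi(f_\tau\ne f_0)$ are exactly the two integrals above. So there is $\tau^*$, depending on the first $2m$ observations, such that
$$R(f_{\tau^*})+\frac\gamma5\pi(f_{\tau^*}\ne f_0)\le R(b)+r.\tag{6}$$

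Now condition on these observations, and let $\pi_m$ be the empirical measure of the next $m$. Put
$$E_\tau^+=\{f_\tau(x)\ne y=f_0(x)\},\qquad E_\tau^-=\{f_\tau(x)=y\ne f_0(x)\}.$$
The criterion (3), minus its value at $\tau=0$, is
$$Q(\tau)=(1+\gamma/10)\pi_m(E_\tau^+)-(1-\gamma/10)\pi_m(E_\tau^-).$$
The events $E^\pm_\tau$ are obtained by fixing the value of $y$ in $\{0<\bar g\le\tau\}$ for $\tau\ge0$, and in $\{\tau<\bar g\le0\}$ for $\tau<0$. They thus form four families of sublevel sets of real random variables. Apply Lemma 5 to each family, with parameter $\gamma/11$. With probability at least $1-16e^{-L}$, for all $\tau$,
$$-r'\le Q(\tau)-\big(R(f_\tau)-R(f_0)\big)\le\frac\gamma5\pi(f_\tau\ne f_0)+r',\qquad r'=\frac{132L}{\gamma m}.$$
Since $Q(\hat\tau)\le Q(\tau^*)$, inequality (6) yields $R(f_{\hat\tau})\le R(b)+r+2r'$. $\square$

**Proof of Theorem 1.** Take $L=\log(20/\delta)$ and $b\in\mathcal B$ with $R(b)\le R_{\mathcal B}+1/n$. Propositions 1(i) and 2 give (4). Let $\Lambda=d\log(en/d)+\log(2/\delta)$. If $\Lambda\ge K$, then (4) implies (5). Otherwise, use Propositions 1(ii) and 2 with $\gamma=\frac18\sqrt{\Lambda/K}$. $\square$

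**Proof of Theorem 2.** Choose $T,b,b'$ as in Definition 1, with $N=|T|\ge\max(n/\epsilon,2/\epsilon^2)$. Let $X$ be uniform on $T$ and put $\beta=8\epsilon$. Draw a uniform sign $\omega$, and then independent signs $s(x)$, $x\in T$, with means $\omega\beta b(x)$. Every outcome is the restriction of a member of $\mathcal S$. Set $Y=s(X)$.

For $\beta\le1/2$, the Kullback–Leibler divergence between signs with means $\beta$ and $-\beta$ is
$$\beta\log\frac{1+\beta}{1-\beta}\le3\beta^2.\tag{7}$$
The sample reveals at most $n$ values of $s$, so the divergence between its laws given $\omega=1$ and given $\omega=-1$ is at most $3n\beta^2$. Let $\hat\omega$ be a sign for which $\hat\omega b$ is closest to $\hat f_n$ in Hamming distance on $T$. The Bretagnolle–Huber inequality (see [19], Section 2.4) gives $\mathbb P(\hat\omega\ne\omega)\ge\frac14e^{-3n\beta^2}$.

Condition on $\omega$ and on the sample, and suppose that $\hat\omega\ne\omega$. The set $E=\{x\in T:\hat f_n(x)\ne\omega b(x)\}$ has at least $N/2$ elements. Since $\omega b$ coincides on $T$ with $b$ or $b'$,
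$$R(\hat f_n)-R_{\mathcal B}\ge\frac1N\sum_{x\in E}\omega b(x)s(x).$$
The unobserved terms are independent with mean $\beta$. The right-hand side thus has conditional mean at least $\beta/2-2n/N\ge2\epsilon$ and variance at most $1/N\le\epsilon^2/2$. By Chebyshev's inequality, it exceeds $\epsilon$ with probability at least $1/2$. The claimed bound holds on average over $s$, and hence for some $s$. $\square$

**Proof of Corollary 1.** In the first case, combine (4) with the lower bound in (1). In the second, combine Theorem 2 with the upper bound in (1), noting that $\log(1/(8\delta))\ge\frac14\log(1/\delta)$. The third case follows from the lower bound in (1). $\square$

**Proof of Theorem 3.** The construction makes deterministic labels look like noisy ones. Let $N=2^{12t}$ and
$$\mathcal X=\{x_0\}\cup\big([d]\times\mathbb N\times\{-1,1\}^N\big).$$
For $j\in[d]\times\mathbb N$, call $\{j\}\times\{-1,1\}^N$ a block. The first coordinate of $j$ divides the blocks into $d$ groups. All rules equal $-1$ at $x_0$. A source has the form $s(j,z)=z_{\iota_j}$, for arbitrary indices $\iota_j\in[N]$. A benchmark equals $1$ on exactly one block of each group and $-1$ elsewhere.

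The sources shatter $12t$ points of a block and no more, and they act independently on different blocks. Two benchmarks can differ on $2d$ blocks and no more. So the shattered diameter is $24dt$. A set shattered by $\mathcal B$ has at most one point in each group, and one point with nonconstant $z$ from each group gives a set shattered by both classes. So both VC dimensions in the statement equal $d$.

Put
$$M=\min\big\{\lfloor n/(dt)\rfloor,4^t\big\}\ge256,\qquad w=\frac tn,\qquad\beta=\sqrt{\frac{\log M}{24t}}\le\frac12.$$
Give mass $w$ to each of the first $M$ blocks of each group, and the remaining mass to $x_0$. From now on, $j$ ranges over these $dM$ blocks. Draw $b$ uniformly among the $M^d$ benchmarks whose positive blocks are of this kind, and write $b_j$ for its value on block $j$. Independently, draw independent uniform indices $\iota_j$. Within block $j$, let $Y$ have mean $\beta b_j$, and let $z$ be uniform subject to $z_{\iota_j}=Y$. For each $(b,\iota)$, assumption (SA) holds.

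For $z$ uniform on the cube, set $a_j=\mathbb E_z\hat f_n(j,z)$ and $a_j(l)=\mathbb E_z[\hat f_n(j,z)z_l]$. The true density of $z$ in block $j$ is $1+\beta b_jz_{\iota_j}$, so
$$R(\hat f_n)-R(b)\ge\frac w2\Big(\beta\sum_j|a_j-b_j|-\sum_j|a_j(\iota_j)|\Big).\tag{8}$$
Let $n_j$ be the number of observations in block $j$. We have $\mathbb E2^{n_j}=(1+w)^n\le e^t$. Put $\Delta=dM\sqrt{e^t/N}$, so that $\Delta\le d2^{-3t}$.

To bound the second sum in (8), condition on everything except $\iota_j$ and the vectors $z$ observed in block $j$. Their joint density with respect to the uniform product law is at most $2^{n_j}$. Under that product law, $\iota_j$ is independent of $\hat f_n$. Bessel's inequality gives $\sum_la_j(l)^2\le1$. Hence $\mathbb E\,a_j(\iota_j)^2\le e^t/N$, and
$$\mathbb E\sum_j|a_j(\iota_j)|\le\Delta.\tag{9}$$

For the first sum, let $\mathbb Q$ be the law of $b$ and the sample when all observed vectors $z$ are replaced by independent uniform vectors. Given $b$, the blocks and the labels, the original vectors in different blocks are independent. In block $j$, they have density
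$$\frac1N\sum_{l=1}^N2^{n_j}\,\mathbf 1\{z_l=Y\text{ for every observation in block }j\}.$$
Under the uniform law, this is an average of $N$ independent variables with mean $1$ and second moment $2^{n_j}$. Its $L^1$ distance to $1$ is at most $\sqrt{2^{n_j}/N}$. Summing over $j$, the total variation distance between $\mathbb Q$ and the original law is at most $\Delta$.

Under $\mathbb Q$, compare the sample with one whose labels have mean $-\beta$ in every block. By (7), the mutual information between $b$ and the sample is at most $3dt\beta^2=(d/8)\log M$. For a fixed vector $a$, two benchmarks satisfying $\sum_j|a_j-b_j|\le d/2$ differ in at most $d/4$ groups. The prior mass of such benchmarks is therefore at most $2^dM^{-3d/4}\le M^{-d/2}$. Fano's inequality gives
$$\mathbb Q\Big(\sum_j|a_j-b_j|\le\frac d2\Big)\le\frac{(d/8)\log M+\log2}{(d/2)\log M}\le\frac12.$$

Combine this with (9) and Markov's inequality. With probability at least $1/2-\Delta-4\Delta/(\beta d)$, the first sum in (8) exceeds $d/2$ and the second is at most $\beta d/4$. Since $d\le2^t$ and $1/\beta\le2^t$, this probability is at least $1/2-5\cdot2^{-2t}>1/4$. On that event,
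$$R(\hat f_n)-R_{\mathcal B}\ge\frac{w\beta d}8=\frac{\sqrt{dK\log M}}{192\,n}.$$
Finally, $\log M\ge\min\{t,\log(n/K)\}$ and $192\sqrt{24}<1000$. The bound holds on average over $(b,\iota)$, and hence for one choice. $\square$

**Proof of Theorem 4.** Fix $c\in\mathcal B$. Put $\theta=-c\,(2\eta-1)$, let $P$ be the law of $X$, and define $G(E)=\int_E\theta\,dP$. The rule obtained by changing the sign of $c$ on $E$ has risk $R(c)-G(E)$.

Let $s$ be as in (BA), and take $b\in\mathcal B$ with $R(b)\le R_{\mathcal B}+1/n$. Set $H=\{s=-c\}$ and $A=\{s=b=-c\}$. Almost surely, $\theta\ge0$ on $H$ and $\theta\le0$ outside $H$. Hence $R(b)\ge R(c)-G(A)$. Let $m=\lfloor n/2\rfloor$ and $L=\log(3/\delta)$.

*Step 1: a finite family of sets.* We combine the random covers of Hopkins *et al.* [10] with the compression argument of Alon *et al.* [2]. Consider the partial rules
$$a_{s',b'}(x)=s'(x)\mathbf 1\big\{s'(x)\in\{b'(x),c(x)\}\big\},\qquad s'\in\mathcal S,\ b'\in\mathcal B.$$
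If they shatter $T$, then so does $\mathcal S$, and the pattern $-c$ yields a benchmark opposite to $c$ on $T$. So their VC dimension is at most $K$. Trained on $k=3K$ examples, the one-inclusion predictor for this class has expected error at most $K/(k+1)<1/3$ under every distribution realizable by the class [2, 9].

Write $a=a_{s,b}$, and consider the points $X_i$, $i\le m$, with $a(X_i)\ne0$, labelled by $a$. By the minimax theorem, some distribution on $k$-tuples of these examples makes the predictor correct at each of them with probability at least $2/3$. Let $N$ be the least odd integer above $18\log m$. By Hoeffding's inequality, some majority vote of $N$ such predictors is correct at all of them.

Let $\mathcal F$ consist of the sets $\{f\ne c\}$, where $f$ ranges over the majority votes obtained from any $kN$ indices in $[m]$ and any $kN$ signs used as labels. This family does not depend on $(s,b)$, and $|\mathcal F|\le(2m)^{kN}$. Put $\Lambda=kN\log(2em)+L$ and $\epsilon_0=\Lambda/m$. We may assume that $\epsilon_0\le1$, since otherwise the result is trivial.

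For fixed indices and signs, the probability that $\{a\ne0,\,f\ne a\}$ has mass above $\epsilon_0$ and contains none of the first $m$ points is at most $e^{kN-m\epsilon_0}$. By a union bound, with probability at least $1-e^{-L}$, there is $F^\circ\in\mathcal F$ such that
$$P(A\setminus F^\circ)+P(F^\circ\setminus H)\le\epsilon_0.\tag{10}$$
In particular, $G(F^\circ)\ge G(A)-\epsilon_0$.

*Step 2: two penalized selections.* The use of two successive selections is related to the star algorithm [4] and to its variant in [7]. Define
$$\hat G(E)=\frac1m\sum_{i=m+1}^{2m}\Big(-c(X_i)Y_i-\frac h4\Big)\mathbf 1_E(X_i).$$
Start with $U_0=\emptyset$. For $j=1,2$, let $F_j$ maximize $\hat G(F\setminus U_{j-1})$ over $F\in\mathcal F$, and put $U_j=U_{j-1}\cup F_j$. The classifier changes the sign of $c$ on $U_2$.

Each summand of $\hat G(E)$ has variance at most $2P(E)$ and range of length at most $2$. Apply Bernstein's inequality to the at most $|\mathcal F|^3$ sets $E=F\setminus(F'\cup F'')$ with $F,F',F''\in\mathcal F$. With probability at least $1-2e^{-L}$, each $\hat G(E)$ differs from its mean by at most
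$$2\sqrt{\frac{3\Lambda P(E)}m}+\frac{3\Lambda}m\le\frac h4P(E)+r,\qquad r=\frac{15\Lambda}{hm}.$$
For all these sets, we therefore have
$$\int_E(\theta-h/2)\,dP-r\le\hat G(E)\le G(E)+r.\tag{11}$$

Put $E_j=F_j\setminus(U_{j-1}\cup F^\circ)$. Comparing $F_j$ with $F^\circ$ and cancelling their common part gives $\hat G(E_j)\ge\hat G(F^\circ\setminus U_j)$. On $H$, we have $\theta-h/2\ge\theta/2-(h/2)\mathbf 1_{|\theta|<h}$, and elsewhere $\theta-h/2\ge-2$. Also,
$$G\big((F^\circ\setminus U_j)\cap H\big)\ge G\big((F^\circ\setminus U_2)\cap H\big)\ge G(F^\circ\setminus U_2).$$
Thus (10) and (11) imply, for $j=1,2$,
$$G(E_j)\ge\frac12G(F^\circ\setminus U_2)-\frac h2P(|\theta|<h)-2\epsilon_0-2r.$$
The sets $E_1$ and $E_2$ partition $U_2\setminus F^\circ$. Adding the two inequalities gives
$$G(U_2)\ge G(F^\circ)-hP(|\theta|<h)-4\epsilon_0-4r\ge G(A)-hP(|\theta|<h)-\frac{65\Lambda}{hm}.$$
Since $\Lambda\le C(K\log^2n+\log(2/\delta))$, the proof is complete. $\square$

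In the next two lemmas, $V$ is a nonempty family of subsets of a finite set $I_0$, and $k\ge0$ is an integer. The first uses the one-inclusion graph of Haussler *et al.* [9], with vertex-dependent capacities as in Long [13]. Its proof adds one observation to the shifting argument of Haussler [8]: each shifted set is contained in the set it came from.

**Lemma 1.** *For each $I\subseteq I_0$, there are functions $q_i^I:V\to\{0,1\}$, $i\in I$, such that $q_i^I(v)$ depends only on $v\cap(I\setminus\{i\})$ and*
$$\sum_{i\in I\cap v}q_i^I(v)-\sum_{i\in I\setminus v}q_i^I(v)\ge|A\cap I|-k$$
*for every $v\in V$ and every $k$-thin $A\subseteq v$.*

*Proof.* By passing to traces on $I$, we may assume that $I=I_0$. Join two sets by an edge if they differ in exactly one element. Put $\kappa(v)=k+\min_A|v\setminus A|$, where the minimum is over the $k$-thin sets. We claim that every subfamily $V'\subseteq V$ spans at most $\sum_{v\in V'}\kappa(v)$ edges.

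The shift in direction $i$ replaces each member $v\ni i$ by $v\setminus\{i\}$, unless the latter already belongs to the family. Shifts are injective, do not decrease the number of edges, and create no new shattered set [8]. Apply shifts to $V'$ until nothing changes, and let $T_v\subseteq v$ be the final image of $v$. The final family is closed under taking subsets. It therefore has $\sum_v|T_v|$ edges and shatters each $T_v$. So $V$ shatters $T_v$, and for every $k$-thin $A$,
$$|T_v|=|T_v\cap A|+|T_v\setminus A|\le k+|v\setminus A|.$$
This proves the claim.

By Hall's theorem, each edge of $V$ can be assigned to one of its endpoints so that every $v$ receives at most $\kappa(v)$ edges. Given $v\setminus\{i\}$, guess whether $i\in v$ as follows. If only one completion lies in $V$, use it. If both do, use the endpoint to which their edge is not assigned. Call the guess $q_i^I(v)$. The number of wrong guesses is
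$$|v|-\sum_{i\in v}q_i^I(v)+\sum_{i\notin v}q_i^I(v),$$
and it is at most $\kappa(v)\le k+|v|-|A|$. $\square$

**Lemma 2.** *There are functions $\zeta_i:V\to[0,1]$, $i\in I_0$, such that $\zeta_i(v)$ depends only on $v\setminus\{i\}$ and*
$$2\sum_{i\in A}\big(1-\zeta_i(v)\big)+2\sum_{i\in I_0\setminus v}\zeta_i(v)\le\sum_{i\in v\setminus A}\zeta_i(v)+8k$$
*for every $v\in V$ and every $k$-thin $A\subseteq v$.*

*Proof.* We apply Lemma 1 twice, the second time only at indices where the first guess is $0$. Given $v$, put $\rho_j=1/4$ if $j\in v$ and $\rho_j=1/2$ otherwise. Draw independent colours $\omega_j\in\{0,1,2\}$ with $\mathbb P(\omega_j=1)=\mathbb P(\omega_j=2)=\rho_j$. Set
$$I_1=\{j:\omega_j=1\},\qquad I_2=\big\{j:\omega_j=2,\ q_j^{I_1\cup\{j\}}(v)=0\big\},$$
and, for $r=1,2$,
$$\zeta_i^{(r)}=\mathbb P\big(i\in I_r,\ q_i^{I_r}(v)=1\ \big|\ \omega_i=r\big).$$

The law of $(\omega_j)_{j\ne i}$ depends only on $v\setminus\{i\}$. When $\omega_i=2$, we have $i\notin I_1$, and $I_2$ is determined by the colours and by $v\cap I_1$. Hence both $\zeta_i^{(1)}$ and $\zeta_i^{(2)}$ depend only on $v\setminus\{i\}$. The set $I_1\cup\{i\}$ does not depend on $\omega_i$, so
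$$\mathbb P(i\in I_2\mid\omega_i=2)=1-\zeta_i^{(1)}.\tag{12}$$
In particular, $\zeta_i=\zeta_i^{(1)}+\zeta_i^{(2)}$ belongs to $[0,1]$.

Take expectations in Lemma 1 with $I=I_r$, and multiply by $4$:
$$\sum_{i\in v}\zeta_i^{(r)}-2\sum_{i\notin v}\zeta_i^{(r)}\ge4\,\mathbb E|A\cap I_r|-4k.$$
We have $4\mathbb E|A\cap I_1|=|A|$. By (12), $4\mathbb E|A\cap I_2|=\sum_{i\in A}(1-\zeta_i^{(1)})\ge\sum_{i\in A}(1-\zeta_i)$. Add the two inequalities and subtract $\sum_{i\in A}\zeta_i$ from both sides. $\square$

The next lemma uses exponential weights, normalized in the manner of Shtarkov [17], on the agreement class of Hu and Peale [11].

**Lemma 3.** *Let $0<\gamma\le1/8$, $m\le n$, $1\le d\le n$, $\mathbf x\in\mathcal X^m$ and $c\in\{-1,1\}^m$. There is a leave-one-out rule $r$ such that, for all $y\in\mathcal S_{\mathbf x}$ and $b\in\mathcal B_{\mathbf x}$,*
$$\Phi_\gamma(r(y),y,b)\le5\gamma\,\Phi_1(c,y,b)+\Lambda/\gamma,\qquad\Lambda=d\log(en/d).$$

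*Proof.* We may assume that $\mathcal S_{\mathbf x}\neq\emptyset$. Let $\mathcal H$ consist of the vectors $(y_i\mathbf 1_{b_i=y_i})_{i\le m}$ with $y\in\mathcal S_{\mathbf x}$ and $b\in\mathcal B_{\mathbf x}$. A set shattered by $\mathcal H$ is shattered by both classes. For $J\subseteq[m]$, let $\mathcal H_J$ be the set of restrictions to $J$ which have no zero entry. Sauer's lemma gives $|\mathcal H_J|\le e^\Lambda$.

For $z\in\{-1,1\}^m$, put $\Psi(z)=\max_{a\in\mathcal H}\prod_ie_i(z_i,a_i)$, where
$$e_i(z_i,a_i)=\begin{cases}1+\gamma&\text{if }a_i=z_i\ne c_i,\\1-\gamma-\gamma^2&\text{if }a_i\ne z_i=c_i,\\1&\text{otherwise.}\end{cases}$$
Let $\nu=\bigotimes_i\nu_i$ be the probability measure on $\{-1,1\}^m$ with $\nu_i(c_i)=1/(2+\gamma)$. With $\beta=\gamma(1+\gamma)/(2+\gamma)$, we have
$$\nu_i(z_i)e_i(z_i,a_i)=\rho_i(z_i)+\beta\mathbf 1_{a_i=z_i},$$
where $\rho_i(z_i)=\nu_i(z_i)-\beta\mathbf 1_{z_i=c_i}$ is nonnegative and has total mass $1-\beta$. Expanding the product gives
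$$\nu(z)\Psi(z)\le\sum_{J\subseteq[m]}\beta^{|J|}\,\mathbf 1_{z_J\in\mathcal H_J}\prod_{i\notin J}\rho_i(z_i).$$
Summing over $z$, we get $\mathbb E_\nu\Psi\le\sum_J\beta^{|J|}(1-\beta)^{m-|J|}|\mathcal H_J|\le e^\Lambda$.

Let $\sigma_i=1$ if $z_i\ne c_i$ and $\sigma_i=-(1+\gamma)$ otherwise. These variables are centered under $\nu$. The martingale $\Psi_i=\mathbb E_\nu[\Psi\mid z_1,\ldots,z_i]$ thus satisfies
$$\Psi_i=\Psi_{i-1}(1+\gamma q_i\sigma_i)$$
for some function $q_i$ of $z_1,\ldots,z_{i-1}$. Changing $z_i$ from $c_i$ to $-c_i$ multiplies $e_i(z_i,a_i)$ by a number between $1$ and $(1+\gamma)/(1-\gamma-\gamma^2)$. This property is preserved by maxima and averages, so it holds for $\Psi_i$. It follows that $0\le q_i\le1$.

Fix $(y,b)$, take $z=y$, and put $A=\{i:b_i=y_i\ne c_i\}$ and $E=\{i:b_i\ne y_i=c_i\}$. We have $\log(1+\gamma)\ge\gamma(1-\gamma)$ and $\log(1-\gamma-\gamma^2)\ge-\gamma(1+3\gamma)$. Therefore
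$$\sum_iq_i\sigma_i\ge\frac1\gamma\log\frac{\Psi(y)}{\mathbb E_\nu\Psi}\ge(1-\gamma)|A|-(1+3\gamma)|E|-\frac\Lambda\gamma.$$
With $\tilde q_i=(1-8\gamma)q_i$, this implies
$$\sum_i\tilde q_i\sigma_i\ge(1-9\gamma)|A|-(1-5\gamma)|E|-\Lambda/\gamma.$$
Set $r_i=c_i(1-2\tilde q_i)$. Checking the four cases determined by whether $c_i$ and $b_i$ equal $y_i$, we find
$$\Phi_\gamma(r(y),y,b)\le(1+\gamma)|A|-|E|-\sum_i\tilde q_i\sigma_i\le5\gamma(2|A|-|E|)+\Lambda/\gamma.$$
Finally, $2|A|-|E|=\Phi_1(c,y,b)$. $\square$

The last two lemmas are standard. The second is a form of the ratio inequalities of Wellner [20].

**Lemma 4.** *Let $(\xi_t)$ be a finite adapted sequence in $[0,1]$, and let $\bar\xi_t$ be the conditional mean of $\xi_t$ given the past. For $\lambda,L>0$, each of the inequalities*
$$\sum_t\xi_t\le e^\lambda\Big(\sum_t\bar\xi_t+\frac L\lambda\Big),\qquad\sum_t\bar\xi_t\le e^\lambda\Big(\sum_t\xi_t+\frac L\lambda\Big)$$
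*fails with probability at most $e^{-L}$.*

*Proof.* By convexity and successive conditioning, $\exp(u\sum\xi_t-(e^u-1)\sum\bar\xi_t)$ has mean at most $1$ for every real $u$. Apply Markov's inequality with $u=\pm\lambda$, and use $e^\lambda-1\le\lambda e^\lambda$ and $1-e^{-\lambda}\ge\lambda e^{-\lambda}$. $\square$

**Lemma 5.** *Let $P_m$ be the empirical measure of $m$ independent real variables with law $P$. Let $0<\gamma\le1$ and $L>0$. With probability at least $1-4e^{-L}$, every half-line $H=(-\infty,x]$ or $(-\infty,x)$ satisfies*
$$|P_m(H)-P(H)|\le\gamma P(H)+\frac{6L}{\gamma m}.$$

*Proof.* By the quantile transformation, it suffices to consider the uniform empirical distribution function $F_m$. Put $a=3L/(\gamma^2m)$. If $a>1/2$, the Dvoretzky–Kiefer–Wolfowitz inequality [14] gives $\sup_u|F_m(u)-u|\le\sqrt{L/(2m)}\le\gamma a$ with probability at least $1-2e^{-L}$.

Suppose that $a\le1/2$. The process $(F_m(u)-u)/u$ is a reverse martingale on $[a,1]$, and $(F_m(u)-u)/(1-u)$ is a martingale on $[0,a]$. Both terminate at $u=a$. Apply Doob's inequality to their exponentials, followed by the binomial Chernoff bound. Each of the events
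$$\sup_{u\ge a}\frac{|F_m(u)-u|}u>\gamma,\qquad\sup_{u\le a}\frac{|F_m(u)-u|}{1-u}>\frac{\gamma a}{1-a}$$
has probability at most $2\exp(-ma\gamma^2/3)=2e^{-L}$. Outside these events, $|F_m(u)-u|\le\gamma u+2\gamma a$ for all $u$. $\square$
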